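# Sharp conditions for diffusivity of a random walk among independently evolving traps

Claude

*Autonomous unpublished manuscript*

**Abstract.** A particle follows an ordinary random walk on $\mathbb Z^d$. Its jump rate is a bounded function $\varphi$ of a Markov chain attached to its current site, and the chains at different sites are independent. Fontes, Gomes and Pinheiro proved a law of large numbers and a centred central limit theorem for birth-and-death chains and monotone $\varphi$, assuming that the equilibrium hitting time $T$ of a fixed state is integrable. We allow any positive recurrent chain and any $\varphi$, and we find the exact condition. The number of jumps grows linearly for every $\varphi$ if and only if $E\min(T,\varrho)<\infty$, where $\varrho$ is the return time of the underlying walk. For centred finite-variance walks on $\mathbb Z$ this reads $E\sqrt T<\infty$. Under this condition we prove a quenched invariance principle for centred walks, and convergence of the environment seen from the particle. For walks with drift we prove a quenched invariance principle when $ET^2<\infty$, which is also optimal.

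## 1. Introduction

### 1.1 The model

Let $Y$ be an irreducible, positive recurrent, continuous-time Markov chain on a countable set $\mathcal I$ with at least two elements. Write $p_t$ for its transition function, $\nu$ for its invariant law, and $\mathrm P_a$, $\mathrm P_\nu$ for its law started from $a$ or from $\nu$. Put $T_A=\inf\{t\ge0:Y_t\in A\}$. Fix a state $o$ and let $T=T_{\{o\}}$.

The *environment* $\omega=(\omega_x(t))_{x\in\mathbb Z^d,\,t\ge0}$ has an initial law $\lambda$ on $\mathcal I^{\mathbb Z^d}$, with marginals $\lambda_x$. Given $\omega(0)$, its coordinates evolve as independent copies of $Y$. Let $\hat\nu=\nu^{\otimes\mathbb Z^d}$.

Let $S_n=\xi_1+\dots+\xi_n$ be a random walk with steps in $\mathbb Z^d\setminus\{0\}$, independent of $\omega$. When they exist, $m$ and $\Sigma$ denote the mean and covariance of $\xi_1$. Throughout, $\varphi:\mathcal I\to[0,1]$ is not identically zero.

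The particle starts at $0$. When at $x$ at time $t$, it takes the next step of $S$ at rate $\varphi(\omega_x(t))$. Let $\tau_n$ be the time of its $n$th jump, with $\tau_0=0$. Let $N_t$ be the number of jumps up to time $t$, and $X_t=S_{N_t}$. We write $\mathbb P_\lambda$ for the joint law and $P^\omega$ for the law given $\omega$. The environments seen from the particle at time $t$, and just before the $n$th jump, are
$$\eta_t(y)=\omega_{X_t+y}(t),\qquad \zeta_n(y)=\omega_{S_{n-1}+y}(\tau_n).$$

### 1.2 Previous results

Fontes, Gomes and Pinheiro [FGP] studied this model for a class of birth-and-death chains on $\mathbb N$, with $o=0$. In the numbering of their arXiv version, they proved the following.

* **Theorems 3.1 and 3.2.** Suppose that $\varphi$ decreases to $0$, that $\omega(0)\equiv0$, and that $\mathrm E_\nu T<\infty$ ("strong ergodicity"). Then $X$ satisfies a law of large numbers. It also satisfies a quenched central limit theorem if $m=0$ and $E|\xi_1|^2<\infty$.
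* **Theorem 4.1.** For constant birth and death rates, the central limit theorem extends to product initial laws with uniformly exponential tails. The steps must be symmetric if $d=2$ and bounded if $d\ge3$.
* **Theorem 5.1.** For the same chains and initial laws, and integrable steps, $\zeta_n$ converges in law in three cases: $m\neq0$; $S$ transient with bounded steps; or $\inf\varphi>0$ and $E|\xi_1|^{2+\varepsilon}<\infty$. If in addition $\inf\varphi>0$, the limit is absolutely continuous with respect to $\hat\nu$.

They leave open what happens without strong ergodicity, the central limit theorem with drift, and the convergence of $\zeta_n$ for general centred walks when $\inf\varphi=0$. The sequel [FG] proves a subdiffusive scaling limit for a null recurrent chain in $d\ge5$.

Two general results also apply to stationary environments. For centred bounded steps spanning $\mathbb R^d$, Deuschel, Guo and Ramírez [DGR] give a quenched invariance principle if $\nu(\varphi^{-d})<\infty$. For simple symmetric walk on $\mathbb Z$, Biskup and Pan [BP, Theorem 2.2] construct an equivalent invariant measure if the time needed for $\int_0^t\varphi(Y_s)\,ds$ to reach $1$ has $3+\varepsilon$ moments. Both allow dependent environments. For $\varphi=1_{\{o\}}$ the first does not apply, and the second requires $\mathrm E_\nu T^{3+\varepsilon}<\infty$. The quenched results of [BaZ, DKL, BV] allow a drift, but assume uniform mixing of the environment.

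### 1.3 New results

Let $\varrho=\inf\{n\ge1:S_n=0\}\in[2,\infty]$ and $r(t)=E[\varrho\wedge t]$. Our hypothesis is
$$\mathrm E_\nu\, r(T)=\int_0^\infty P(\varrho>t)\,\mathrm P_\nu(T>t)\,dt<\infty. \tag{H}$$
Since $r(t)\le t$, strong ergodicity implies (H). The classical asymptotics of $P(\varrho>t)$ [Sp] give the following equivalent forms.

| Walk $S$ | Condition (H) |
|---|---|
| $d=1$, centred, finite variance | $\mathrm E_\nu\sqrt T<\infty$ |
| genuinely two-dimensional, centred, finite variance | $\mathrm E_\nu[T/\log(2+T)]<\infty$ |
| transient | $\mathrm E_\nu T<\infty$ |

Call an initial law $\lambda$ *admissible* if
$$\int_0^\infty P(\varrho>t)\,\sup_x\mathrm P_{\lambda_x}(T>t)\,dt<\infty .$$
It need not be a product. The constant configuration $o$ is admissible, and so is $\hat\nu$ under (H). All the initial laws of [FGP] are admissible.

**Theorem 1.** *Assume (H). For every $\varphi$ there is a probability measure $Q$, equivalent to $\hat\nu$ and invariant for $(\eta_t)$, with the following properties. Put $\gamma=\int\varphi(\eta(0))\,Q(d\eta)>0$, and let $\lambda$ be admissible.*

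*(a) $N_t/t\to\gamma$, $\mathbb P_\lambda$-a.s. If $E|\xi_1|<\infty$, then $X_t/t\to\gamma m$ a.s.*

*(b) Suppose $m=0$ and $E|\xi_1|^2<\infty$. For almost every $\omega$, under $P^\omega$ the process $(X_{nt}/\sqrt n)_{t\ge0}$ converges in Skorokhod space to Brownian motion with covariance $\gamma\Sigma$.*

*(c) Under $\mathbb P_\lambda$, in the product topology, $\eta_t$ converges in law to $Q$, and $\zeta_n$ converges in law to $Q^\varphi(d\eta)=\gamma^{-1}\varphi(\eta(0))Q(d\eta)$.*

**Theorem 2.** *Suppose $m\ne0$, $E|\xi_1|^2<\infty$ and $\mathrm E_\nu T^2<\infty$. For every $\varphi$ there is a matrix $\Sigma'$ such that, for every admissible $\lambda$ and almost every $\omega$, under $P^\omega$ the process*
$$\big((X_{nt}-\gamma m\,nt)/\sqrt n\big)_{t\ge0}$$
*converges to Brownian motion with covariance $\Sigma'$. The matrix is positive definite if the support of $\xi_1$ spans $\mathbb R^d$.*

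Neither moment condition on $T$ can be weakened.

**Theorem 3.** *In each case below there is $\varphi_*:\mathcal I\to(0,1]$ such that the conclusion holds for every $\varphi$ with $\varphi\le\varphi_*$ outside a finite set.*

*(a) If (H) fails, then $N_t/t\to0$ a.s. for every i.i.d. initial law. In particular, for centred finite-variance steps, $X_t/\sqrt t\to0$ in probability.*

*(b) If $m\neq0$, $E|\xi_1|^2<\infty$ and $\mathrm E_\nu T<\infty=\mathrm E_\nu T^2$, then $|X_t-\gamma mt|/\sqrt t\to\infty$ in $\mathbb P_\lambda$-probability for every admissible $\lambda$.*

*If $\mathcal I=\mathbb N$, one can take $\varphi_*$ non-increasing, with $\varphi_*(0)=1$ and limit $0$.*

The conditions are therefore exact for each finitely supported or sufficiently rapidly decaying $\varphi$. They are also the exact conditions for the conclusions to hold for all $\varphi$, even within the class of [FGP]. We do not determine the threshold for an individual slowly decaying $\varphi$.

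**Example.** Take birth rate $\frac12-\frac{\delta}{4n}$ and death rate $\frac12+\frac\delta{4n}$ at large states $n$, with $\delta>1$. Then $\nu(n)\asymp n^{-\delta}$, and the excursion estimate of [A] gives $\mathrm P_\nu(T>t)\asymp t^{-(\delta-1)/2}$. The theorems of [FGP] require $\delta>3$. A centred finite-variance walk on $\mathbb Z$ is in fact diffusive for every $\varphi$ exactly when $\delta>2$. Theorem 2 applies exactly when $\delta>5$.

The main idea is a count of reachable sites. In a time window of length $L$ the particle is confined to a set of about $r(L)$ sites, and this set can be chosen without looking at the future of the environment. Summing over dyadic $L$ controls all long traps, with no use of monotonicity or reversibility.

## 2. Preliminaries

We write $\|\cdot\|$ for total variation distance, taking values in $[0,1]$.

We build the particle from a *clock*, independent of $(S,\omega)$. This is a rate-one Poisson process with rings $\Gamma_1<\Gamma_2<\cdots$, each carrying an independent uniform mark in $(0,1)$. Put $\Gamma_0=0$. At each ring the particle *inspects* its current site. It jumps if the mark is at most $\varphi$ of the state it finds.

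Thus $\Gamma_n\le\tau_n<\infty$ a.s. By induction on $n$, decreasing $\varphi$ can only increase $\tau_n$. The *holding times* are $H_n=\tau_{n+1}-\tau_n$.

Call $S_n$ *new* if $S_n\notin\{S_0,\dots,S_{n-1}\}$. Reversing the steps gives the classical identities
$$P(S_n\text{ is new})=P(\varrho>n),\qquad E\,\#\{S_0,\dots,S_{n-1}\}=r(n). \tag{1}$$
The function $r$ is concave and nondecreasing, with $r(0)=0$. Hence it is subadditive, and $r(ct)\le c\,r(t)$ for $c\ge1$.

Invariance of $\nu$ gives
$$p_t(b,\cdot)\le\nu(\cdot)/\nu(b). \tag{2}$$
For the two-sided stationary chain put $T_A^\pm=\inf\{s\ge0:Y_{\pm s}\in A\}$. By stationarity,
$$\mathrm P_\nu(T_A^->u,\ T_A^+>s)=\mathrm P_\nu(T_A>u+s),\qquad u,s\ge0. \tag{3}$$

**Lemma 4.** *Let $\lambda$ be a product measure, and let $\sigma$ be a deterministic time or a jump time $\tau_n$. Let $\mathcal G$ be generated by $S$, the clock, and the results of the inspections made in $[0,\sigma]$. For a site $x$ inspected in $[0,\sigma]$, let $l_x$ be the time of its last such inspection and $b_x$ the result.*

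*Given $\mathcal G$, the processes $\omega_x(l_x+\cdot)$ for inspected $x$, and $\omega_x(\cdot)$ for all other $x$, are independent copies of $Y$. They start from $b_x$ and from $\lambda_x$, respectively.*

*Proof.* Fix $S$ and the clock. Consider the event that exactly $j$ inspections are made in $[0,\sigma]$, with results $a_1,\dots,a_j$. It is either empty or of the form $\bigcap_{i\le j}\{\omega_{x_i}(\Gamma_i)=a_i\}$, with deterministic sites $x_i$. This event is a product over sites. Apply the Markov property at each site. ∎

Let $\mathcal H_n$ be generated by $S$ and by the clock and inspections up to $\tau_n$. After $\tau_n$ the clock is a fresh Poisson process. So, for product $\lambda$ and given $\mathcal H_n$, the variable $H_n$ is distributed as a first holding time at a site with initial law
$$\mathfrak a_n=\begin{cases}\lambda_{S_n}p_{\tau_n}&\text{if $S_n$ is new},\\ p_{\tau_n-\tau_{k+1}}\big(\omega_{S_k}(\tau_{k+1}),\cdot\big)&\text{if $k<n$ is the last index with $S_k=S_n$}.\end{cases} \tag{4}$$

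**Lemma 5.** *For finite nonempty $A$, the finiteness of $\mathrm E_\nu r(T_A)$ does not depend on $A$. The same holds for $\mathrm E_\nu T_A$ and for $\mathrm E_\nu T_A^2$.*

*Proof.* To reach $B$, first wait for $A$ and then for $B$. Positive recurrence gives $\mathrm E_aT_B<\infty$ for all $a$, so subadditivity proves the first two claims.

If $\mathrm E_\nu T_A^2<\infty$, then $\mathrm E_\nu T_{\{b\}}<\infty$ for every $b$. By the renewal formula for the mean residual life, the length of a cycle from $b$ to $b$ has finite second moment. A cycle visits any given $a$ with positive probability, so $\mathrm E_aT_{\{b\}}^2<\infty$. The same decomposition proves the third claim. ∎

The next lemma uses the classical alternating coupling of renewal processes [P, L].

**Lemma 6.** *Let $Y$ have any initial law, and let $Y'$ be an independent stationary copy. Then*
$$C:=\inf\{t:Y_t=Y'_t=o\}=T+\Theta,$$
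*where $T$ is the hitting time of $o$ by $Y$, and the law of $\Theta$ does not depend on the initial law. Under (H), $Er(\Theta)<\infty$. If $\mathrm E_\nu T^2<\infty$, then $E\Theta^2<\infty$.*

*Proof.* The decomposition follows from the strong Markov property, so assume $Y_0=o$. Put $\sigma_0=0$. Let $\sigma_i$ be the first time $\ge\sigma_{i-1}$ at which $Y'$ (for odd $i$) or $Y$ (for even $i$) is at $o$. Put $\delta_i=\sigma_i-\sigma_{i-1}$. If $\delta_i=0$, both chains are at $o$ at time $\sigma_i$, and all later $\delta_j$ vanish.

The variable $\delta_1$ is distributed as $T$ under $\mathrm P_\nu$. Given $\delta_1,\dots,\delta_i$, the variable $\delta_{i+1}$ is distributed as $T$ for the initial law $p_{\delta_i}(o,\cdot)$.

The function $t\mapsto p_t(o,o)$ is continuous, positive, and tends to $\nu(o)$. Its infimum $p$ is therefore positive, and $P(\delta_i>0)\le(1-p)^{i-1}$. In particular $\Theta\le\sum_i\delta_i$. By (2), for $f\ge0$ with $f(0)=0$,
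$$Ef(\delta_{i+1})\le(1-p)^{i-1}\,\mathrm E_\nu f(T)/\nu(o).$$
Use subadditivity for $f=r$, and Minkowski's inequality for $f(t)=t^2$. ∎

The process that follows $Y'$ before $C$ and $Y$ afterwards is again a stationary copy of the chain. Therefore
$$\|p_u(b,\cdot)-\nu\|\le \mathrm P_b(T>u/2)+P(\Theta>u/2). \tag{5}$$

## 3. Uniform absolute continuity

In this section $\lambda=\hat\nu$. We extend the environment stationarily to negative times; the particle still starts at time $0$. For $s<t$ with $t\ge0$, let $V(s,t)=\{X_u:s^+\le u\le t\}$.

**Lemma 7.** *For every measurable set $B$ of paths,*
$$\mathbb E_{\hat\nu}\,\#\{x\in V(s,t):\omega_x(s+\cdot)\in B\}\le r(t-s+1)\,\sup_a\mathrm P_a(B).$$

*Proof.* Let $J$ be the number of rings in $(s^+,t]$. Then
$$V(s,t)\subset V^*:=\{S_{N_{s^+}+j}:0\le j\le J\}.$$
The set $V^*$ is determined by $S$, the clock, and the environment up to time $s$. Given these, each event $\{\omega_x(s+\cdot)\in B\}$ has probability at most $\sup_a\mathrm P_a(B)$.

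The steps of $S$ after index $N_{s^+}$ are i.i.d. copies of $\xi_1$, independent of $J$. By (1) and Jensen's inequality, $\mathbb E\,\#V^*=E\,r(J+1)\le r(t-s+1)$. ∎

**Proposition 8.** *Assume (H). For each $\varepsilon>0$ there is $C_\varepsilon<\infty$ such that*
$$\mathbb P_{\hat\nu}(\eta_t\in B)\le\varepsilon+C_\varepsilon\,\hat\nu(B)$$
*for all $t\ge0$ and all measurable $B\subset\mathcal I^{\mathbb Z^d}$.*

*Proof.* A *gap* of a path is a maximal time interval on which it differs from $o$. Let $G=T_{\{o\}}^++T_{\{o\}}^-$ be the length of the gap of the stationary chain containing time $0$, with $G=0$ if there is none. By (3) and subadditivity, $Er(G)\le2\,\mathrm E_\nu r(T)<\infty$.

Fix $t$ and $M\ge1$. Use Lemma 4 with $\sigma=t$, and put $u_x=t-l_x$ for each inspected site. Call an inspected site *old* if $u_x\ge2M$, and *recent* otherwise. Call it *deep* if $l_x$ lies in a gap of $\omega_x$ of length at least $\max(M,u_x/2)$.

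*Deep sites.* Let $B_L$ be the set of paths having a gap that starts in $(0,6L]$ and has length in $[L,2L)$. Such a gap follows a visit to $o$, and it contains one of the times $L,2L,\dots,6L$. Thus
$$\sup_a\mathrm P_a(B_L)\le\mathrm P_o(B_L)\le\frac{\mathrm P_\nu(B_L)}{\nu(o)}\le\frac{6}{\nu(o)}P(L\le G<2L).$$
If $x$ is deep, its gap has length in $[L,2L)$ for some $L\in\{M,2M,4M,\dots\}$. Then $u_x<4L$, and the gap starts in $(t-6L,t]$. Apply Lemma 7 with $s=t-6L$, use $r(6L+1)\le7r(L)$, and sum over $L$. This gives
$$\mathbb E\,\#\{\text{deep sites}\}\le\varepsilon_1(M):=\frac{42}{\nu(o)}E[r(G);\,G\ge M].$$

*Old sites.* For an old site, Lemma 4 shows that $\mathrm P_{b_x}(T>u_x/2)$ is at most the conditional probability, given $\mathcal G$, that $x$ is deep.

Take $\Theta$ independent of everything else. An old site with $u_x<2\Theta$ belongs to $V(t-2\Theta,t)$, and such a site can exist only if $\Theta>M$. By (5) and Lemma 7,
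$$\mathbb E\sum_{x\text{ old}}\|p_{u_x}(b_x,\cdot)-\nu\|\le\varepsilon_1(M)+\varepsilon_2(M),\qquad \varepsilon_2(M):=E[r(2\Theta+1);\,\Theta>M]. \tag{6}$$

*Recent sites.* Their number is at most the number of rings in $(t-2M,t]$. Let $A\ni o$ be finite. If a recent site with $b_x\notin A$ is not deep, then $\omega_x$ visits $o$ and later $A^c$ within $[t-3M,t]$. By Lemma 7 and the strong Markov property,
$$\mathbb P(b_x\notin A\text{ for some recent }x)\le\varepsilon_1(M)+r(3M+1)\,\mathrm P_o(T_{A^c}\le3M).$$

*Conclusion.* Given $\mathcal G$, the position $X_t$ is known and $\omega(t)$ has a product law. Its factors are $p_{u_x}(b_x,\cdot)$ at inspected sites and $\nu$ elsewhere. Replace the factors at old sites by $\nu$. The expected cost in total variation is bounded by (6).

If there are at most $k$ recent sites, all with $b_x\in A$, then by (2) the resulting measure is at most $(\min_A\nu)^{-k}\hat\nu$. Since $\hat\nu$ is translation invariant,
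$$\begin{aligned}\mathbb P_{\hat\nu}(\eta_t\in B)\le{}&2\varepsilon_1(M)+\varepsilon_2(M)+r(3M+1)\,\mathrm P_o(T_{A^c}\le3M)\\&+P(\mathrm{Poisson}(2M)>k)+(\min\nolimits_A\nu)^{-k}\,\hat\nu(B).\end{aligned}$$
Both $\varepsilon_i(M)$ tend to $0$ as $M\to\infty$. Choose $M$ large, and then $A$ and $k$ large. The third term can be made small because $Y$ does not explode. ∎

## 4. Proof of Theorem 1

We follow Kozlov's strategy [K] of finding an absolutely continuous invariant measure. Let $\hat p_t(\eta,\cdot)=\bigotimes_xp_t(\eta(x),\cdot)$.

**Lemma 9.** *If $t>0$ and $\hat\nu(B)>0$, then $\hat p_t(\eta,B)>0$ for $\hat\nu$-a.e. $\eta$.*

*Proof.* All entries of $p_t$ are positive. So changing finitely many coordinates of $\eta$ replaces $\hat p_t(\eta,\cdot)$ by an equivalent measure. Thus $\{\eta:\hat p_t(\eta,B)=0\}$ is a tail event, and has measure $0$ or $1$. The value $1$ is excluded because $\int\hat p_t(\eta,B)\,d\hat\nu=\hat\nu(B)>0$. ∎

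The next lemma is a standard Hilbert space argument; compare [F].

**Lemma 10.** *Let $(\mathcal K_t)$ be a Markov semigroup, in discrete or continuous time, with invariant probability $\mu$. Suppose that $\mu(B)>0$ implies $\mathcal K_1(\cdot,B)>0$ $\mu$-a.e. Then $\mu'\mathcal K_t(B)\to\mu(B)$ for all measurable $B$ and all probabilities $\mu'\ll\mu$.*

*Proof.* On the mean-zero subspace of $L^2(\mu)$ let $J=\mathrm{Id}-\mathcal K_1^*\mathcal K_1$. Then $0\le J\le\mathrm{Id}$, and $\langle Jg,g\rangle$ is the $\mu$-average of the variance of $g$ under $\mathcal K_1(\eta,\cdot)$.

If $g\ne0$, there is $c$ such that $\{g>c\}$ and $\{g\le c\}$ both have positive measure. The hypothesis then gives $\langle Jg,g\rangle>0$. So $J$ is injective, and being self-adjoint it has dense range. Moreover,
$$\|J\mathcal K_tg\|_2^2\le\langle J\mathcal K_tg,\mathcal K_tg\rangle=\|\mathcal K_tg\|_2^2-\|\mathcal K_{t+1}g\|_2^2\to0 .$$
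Hence $\langle\mathcal K_tg,Jh\rangle\to0$ for every $h$, and $\mathcal K_tg\to0$ weakly. Take $g=1_B-\mu(B)$, and approximate $d\mu'/d\mu$ in $L^1$ by bounded functions. ∎

### 4.1 The invariant measure

Let $(\mathcal P_t)$ be the semigroup of the Markov process $(\eta_t)$. By Proposition 8, the measures $Q_n=n^{-1}\int_0^n\hat\nu\mathcal P_t\,dt$ have uniformly integrable densities with respect to $\hat\nu$. By the Dunford–Pettis theorem, a subsequence converges against every bounded measurable function to a probability $Q\ll\hat\nu$. Since
$$|Q_n(\mathcal P_sg)-Q_n(g)|\le2s\|g\|_\infty/n,$$
the measure $Q$ is invariant.

The clock does not ring in $[0,1]$ with probability $e^{-1}$, so $\mathcal P_1\ge e^{-1}\hat p_1$. By Lemma 9, $\hat\nu(B)>0$ implies $\mathcal P_1(\cdot,B)>0$ $\hat\nu$-a.e. Then $Q(B)=Q\mathcal P_1(B)>0$. Thus $Q$ is equivalent to $\hat\nu$, and $\gamma>0$.

Lemma 10 now applies. The law of $\eta_t$ converges to $Q$ for every initial law $\lambda\ll\hat\nu$, and the stationary process is ergodic. The process $N_t-\int_0^t\varphi(\eta_s(0))\,ds$ is a martingale with predictable quadratic variation at most $t$, so it is $o(t)$ a.s. Birkhoff's theorem gives $N_t/t\to\gamma$ a.s. under $\mathbb P_Q$. The same then holds under $\mathbb P_\lambda$ for every $\lambda\ll\hat\nu$.

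### 4.2 Jump times

The sequence $(\zeta_n)$ is a Markov chain; call its kernel $\mathcal K$. For bounded measurable $g$, the compensation formula gives
$$\mathbb E_Q\sum_{n=1}^{N_t}g(\zeta_n)=\gamma t\,Q^\varphi(g). \tag{7}$$
The event $\{\tau_n\le t\}$ is known just before the $n$th step is taken. By the strong Markov property,
$$\mathbb E_Q\sum_{n=1}^{N_t}\mathcal Kg(\zeta_n)=\mathbb E_Q\sum_{n=1}^{N_t}g(\zeta_{n+1}).$$
The right side differs from (7) by at most $2\|g\|_\infty$. Divide by $t$ and let $t\to\infty$ to get $Q^\varphi\mathcal K=Q^\varphi$.

Fix $y$ with $P(\xi_1=y)>0$. Considering a jump at the first ring gives
$$\mathcal K(\zeta,B)\ge P(\xi_1=y)\int_0^\infty e^{-t}\int_B\varphi(\eta(0))\,\hat p_t\big(\zeta(y+\cdot),d\eta\big)\,dt .$$
If $Q^\varphi(B)>0$, this is positive for $\hat\nu$-a.e. $\zeta$, by Lemma 9 and Fubini's theorem.

By (7), the law of $\zeta_1$ is absolutely continuous with respect to $Q^\varphi$ under $\mathbb P_Q$. The same is then true under $\mathbb P_\lambda$ for $\lambda\ll\hat\nu$. By Lemma 10, the law of $\zeta_n$ converges to $Q^\varphi$. This proves (a) and (c) for all $\lambda\ll\hat\nu$.

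### 4.3 Admissible initial laws

Let $\omega$ have an admissible initial law, and let $\omega'$ be an independent stationary environment. Let $C_x$ be the first time at which $\omega_x$ and $\omega'_x$ are both at $o$. For finite $D\subset\mathbb Z^d$ define
$$\omega^D_x(t)=\begin{cases}\omega'_x(t)&\text{if }x\notin D\text{ and }t<C_x,\\ \omega_x(t)&\text{otherwise.}\end{cases}$$
Conditioning on $\omega(0)$ shows that $\omega^D$ is an environment with initial law $\lambda|_D\otimes\nu^{\otimes D^c}$. This law is absolutely continuous with respect to $\hat\nu$, because $\nu$ charges every state.

Run one particle in $\omega$ and one in $\omega^D$, with the same $S$ and the same clock.

**Lemma 11.** *Let $U\subset\mathbb Z^d$ be finite, with $0\in U$. There is an a.s. finite random set $D_*$ such that, whenever $D\supset D_*$, the two particles have the same trajectory and the same restrictions of all $\eta_t$ and $\zeta_n$ to $U$.*

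*Proof.* By (1) and Lemma 6,
$$P(S_n\text{ is new},\ C_{S_n+y}>n/2)\le P(\varrho>n)\Big[\sup_x\mathrm P_{\lambda_x}(T>n/4)+P(\Theta>n/4)\Big].$$
This is summable in $n$, by admissibility and $Er(\Theta)<\infty$. Since $\Gamma_n/n\to1$, the Borel–Cantelli lemma shows that
$$D_*=\{S_n+y:\ y\in U,\ S_n\text{ is new},\ C_{S_n+y}>\Gamma_n\}$$
is a.s. finite.

Neither particle reaches a new site $S_n$ before time $\Gamma_n$. If $D\supset D_*$, the two environments agree on $S_n+U$ from time $\Gamma_n$ on. Induction over the rings proves the lemma. ∎

Letting $D\uparrow\mathbb Z^d$ proves (a) and (c) for admissible $\lambda$. We record two further consequences. The law of $X$ under $\mathbb P_\lambda$ is absolutely continuous with respect to its law under $\mathbb P_{\hat\nu}$. Also, by conditioning on $(\omega,\omega')$,
$$\|P^\omega(X\in\cdot)-P^{\omega^D}(X\in\cdot)\|\to0\quad\text{a.s. as }D\uparrow\mathbb Z^d. \tag{8}$$

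Finally, by (a) and Fubini's theorem, for almost every $\omega$ we have $N_{nt}/n\to\gamma t$ locally uniformly, $P^\omega$-a.s. Under $P^\omega$, the process $S$ is an ordinary random walk. Donsker's theorem and the random time-change theorem give (b). ∎

## 5. Proof of Theorem 2

We use three classical facts.

**(F1)** (Esseen [E].) If $Z_i$ are i.i.d. real variables with $EZ_1^2=\infty$, then for every $c$,
$$\sup_xP\big(|Z_1+\dots+Z_k-x|\le c\sqrt k\big)\to0 .$$

**(F2)** (Baum–Katz [BK].) If $Z_i$ are i.i.d. with positive mean and finite variance, then $\sum_kP(\inf_{j>k}(Z_1+\dots+Z_j)\le0)<\infty$.

**(F3)** Let $(u_n)$ be the renewal sequence of a positive integer variable $\kappa$ of span one. Then $E\kappa^2<\infty$ if and only if $\sum_n|u_n-u|<\infty$ for some $u>0$.

For "only if" in (F3), see [P, L]. For "if", put $q(s)=\sum_{n\ge0}P(\kappa>n)s^n$. The renewal theorem gives $q(1)=1/u$, and
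$$\sum_{n\ge0}(u_n-u)s^n=\frac{q(1)-q(s)}{(1-s)\,q(1)\,q(s)}.$$
Boundedness as $s\uparrow1$ forces $q'(1)<\infty$.

### 5.1 Regeneration of $S$

Choose a signed coordinate $\ell(x)=\pm x_i$ with $\ell(m)>0$, and call $\ell(x)$ the *level* of $x$. Let $\mathsf A=\{\ell(S_j)\ge0\text{ for all }j\}$. This event has positive probability. A bar over a probability measure denotes conditioning on $\mathsf A$.

Call $n$ a *regeneration time* if $\ell(S_i)<\ell(S_n)$ for all $i<n$ and $\ell(S_j)\ge\ell(S_n)$ for all $j\ge n$. We use the standard renewal structure of these times, as in [SZ]:

* There are a.s. infinitely many, by the ergodic theorem applied to the two-sided extension of $S$.
* After the first positive one, the increments are independent of the past and have law $\bar P$.
* Under $\bar P$, the regeneration times $0=n_0<n_1<\cdots$ cut the path into i.i.d. *pieces*.

The last two properties hold because, at a strict record of the level, regeneration imposes on the future only the shifted event $\mathsf A$. On that event, the earlier regeneration times are determined by the past.

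Now let $S,\tilde S$ be independent with law $\bar P$. Let $0=L_0<L_1<\cdots$ be the levels at which both regenerate. *Slab $k$* is the set of sites with level in $[L_{k-1},L_k)$. The pairs of path segments crossing successive slabs are i.i.d. up to translation. Joint regenerations of this kind are used in [RS].

**Lemma 12.** *There are a.s. infinitely many slabs. For a piece of $S$, and for a slab segment of $S$, the number $K$ of steps and the sum $\Xi$ of their lengths have finite second moments.*

*Proof.* Consider a decomposition into i.i.d. segments, and let $\Lambda$ be the level increment of a segment. Suppose that one of $K,\Lambda$ has finite second moment. Then $K_1+\dots+K_k=O(k)$ a.s. By Kolmogorov's inequality, the sums
$$\sum_{i\le k}(\Lambda_i-\ell(m)K_i)\qquad\text{and}\qquad\sum_{i\le k}(\Xi_i-K_iE|\xi_1|)$$
are tight after division by $\sqrt k$. By (F1), all of $K,\Lambda,\Xi$ have finite second moments.

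For pieces, the renewal sequence of the regeneration times is
$$u_n=P\big(\ell(S_j)\ge0\text{ and }\ell(S_n-S_{n-j})>0\text{ for }1\le j\le n\big).$$
Put $k=\lfloor n/2\rfloor$ and $e_k=P(\inf_{j>k}\ell(S_j)\le0)$. Restricting both families of conditions to $j\le k$ makes them independent, and changes the probability by at most $2e_k$. Hence
$$|u_n-u|\le4e_k,\qquad u=P(\mathsf A)\,P(\ell(S_j)>0\text{ for all }j\ge1)>0 .$$
By (F2) and (F3), $EK^2<\infty$ for pieces. The first paragraph gives the other moments.

In particular, the regeneration levels of one walk form a renewal process with finite variance. Let $(w_z)$ be its renewal sequence, after division by the span. By (F3), $\sum_z|w_z-w|<\infty$ for some $w>0$. The common levels of two independent walks have renewal sequence $(w_z^2)$, and $\sum_z|w_z^2-w^2|<\infty$. So there are infinitely many, and $EL_1^2<\infty$ by (F3). Apply the first paragraph to slab segments. ∎

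### 5.2 The annealed limit

Until the end of §5.4 the environment is stationary.

**Lemma 13.** *There is $C<\infty$ such that $\mathbb E_{\hat\nu}[\tau_n^2\mid S]\le Cn^2$ for all $n$.*

*Proof.* Choose $b$ with $\varphi(b)>0$. By monotonicity in $\varphi$, we may replace $\varphi$ by $\varphi(b)1_{\{b\}}$. Every departure then occurs in state $b$. By (2) and (4), $\mathfrak a_n\le\nu/\nu(b)$ for all $n$. Hence
$$\mathbb E_{\hat\nu}[H_n^2\mid S]\le\mathbb E_{\hat\nu}[H_0^2]/\nu(b).$$

The time $H_0$ is at most $T_{\{b\}}$ plus the lengths of the cycles from $b$ to $b$, up to and including the first cycle in which a ring causes a jump. The number of these cycles is a geometric stopping time. By Lemma 5 and its proof, $T_{\{b\}}$ and the cycle length are square integrable. So is $H_0$, and Minkowski's inequality completes the proof. ∎

Different pieces use disjoint sets of sites. The environment at the sites of a piece is stationary and independent of everything used earlier. So under $\bar{\mathbb P}_{\hat\nu}$ the pieces, together with their holding times, are i.i.d. By Lemmas 12 and 13, their durations are square integrable.

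Define, with linear interpolation,
$$W_n(t)=n^{-1/2}\big(S_{nt}-ntm,\ \tau_{nt}-nt/\gamma\big),\qquad0\le t\le1 .$$
The increments of $(S_j-jm,\tau_j-j/\gamma)$ over pieces are i.i.d. and square integrable. They are centred, by the strong law for $S$ and Theorem 1(a). The largest oscillation within the first $n$ pieces is $o(\sqrt n)$ a.s., and $n_k/k\to\bar En_1$. By Donsker's theorem, under $\bar{\mathbb P}_{\hat\nu}$ the process $W_n$ converges in law to a centred Brownian motion $W$ in $\mathbb R^{d+1}$.

### 5.3 A variance estimate

We use the two-particle method of Bolthausen and Sznitman [BS]; see also [BeZ]. Here the particles decorrelate because they separate in time, which works in every dimension.

**Proposition 14.** *Let $F:C([0,1],\mathbb R^{d+1})\to[0,1]$ be $1$-Lipschitz for the supremum norm. Put $v_n=\operatorname{Var}\big(\bar E^\omega F(W_n)\big)$. Then $\sum_jv_{\lfloor b^j\rfloor}<\infty$ for every $b>1$.*

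*Proof.* Take two particles with independent clocks and independent walks $S,\tilde S$ of law $\bar P$. Let $\omega,\omega'$ be independent stationary environments. Under $\mathbf E_k$, the first particle uses $\omega$. The second uses $\omega$ in slabs $1,\dots,k$ and $\omega'$ in later slabs.

The first $n$ holding times of each particle occur in the first $n$ slabs. Therefore
$$v_n=\sum_{k=1}^n(\mathbf E_k-\mathbf E_{k-1})\big[F(W_n)F(\tilde W_n)\big]. \tag{9}$$

Let $\Delta_k,\tilde\Delta_k$ be the times the particles spend in slab $k$, and let
$$M_k=\sum_{i\le k}(\Delta_i-\tilde\Delta_i)$$
be their time lag. Let $\mathcal A_k$ be generated by both particles' steps and holding times in the first $k$ slabs.

By stationarity and symmetry, given $\mathcal A_{k-1}$, each of $\Delta_k,\tilde\Delta_k$ has the law of one fixed variable $\Delta$. Lemmas 12 and 13 give $E\Delta^2<\infty$.

*Step 1: each term of (9) is a covariance.* Condition on $\mathcal A_{k-1}$, $S$ and $\tilde S$. Let $h,\tilde h$ be the vectors of holding times in slab $k$. Under both $\mathbf E_k$ and $\mathbf E_{k-1}$, the two particles' later holding times are independent of each other and of $(h,\tilde h)$, and they have the same laws.

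Integrating them out turns $F(W_n)$ and $F(\tilde W_n)$ into functions $f(h)$ and $\tilde f(\tilde h)$. Setting all entries of $h$ to zero moves $W_n$ by at most $\Delta_k/\sqrt n$. With $\psi_n(x)=\min(1,x^2/n)$, we get
$$|f(h)-f(0)|^2\le\psi_n(\Delta_k),\qquad|\tilde f(\tilde h)-\tilde f(0)|^2\le\psi_n(\tilde\Delta_k).$$

Under $\mathbf E_{k-1}$ the vectors $h,\tilde h$ are independent. Under $\mathbf E_k$ they have the same marginals $\mu,\tilde\mu$, and some joint law $\mu_{12}$. Let $\chi=|\mu_{12}-\mu\otimes\tilde\mu|$ be the variation measure. The conditional contribution to (9) is $\operatorname{Cov}_{\mu_{12}}(f,\tilde f)$, and
$$|\operatorname{Cov}_{\mu_{12}}(f,\tilde f)|\le\frac12\int\big(\psi_n(\Delta_k)+\psi_n(\tilde\Delta_k)\big)\,d\chi. \tag{10}$$

*Step 2: a large lag makes $\chi$ small.* Put $y=|M_{k-1}|$. Suppose the first particle enters slab $k$ first; the other case is symmetric. Shift time so that it enters at $0$.

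On $\{\Delta_k\le y/2\}$, the vector $h$ is determined by its clock and by the environment at no more than $K_k$ sites during $[0,y/2]$. Here $K_k$ is its number of steps in the slab. The vector $\tilde h$ is determined by the other clock and the environment after time $y$.

For one stationary chain, the joint law of its past before $0$ and its future after $t$ is within $\sum_a\nu(a)\|p_t(a,\cdot)-\nu\|$ of the product law. By (5), this is at most
$$\beta(t):=\mathrm P_\nu(T>t/2)+P(\Theta>t/2).$$
Replacing $h$ by a fixed symbol on $\{\Delta_k>y/2\}$ therefore shows that
$$\|\mu_{12}-\mu\otimes\tilde\mu\|\le2\mu(\Delta_k>y/2)+K_k\,\beta(y/2).$$
Given $\mathcal A_{k-1}$ alone, the right side has mean
$$\alpha(y):=2P(\Delta>y/2)+\beta(y/2)\,EK_1 .$$

Let $R\ge0$ be independent of everything else, with $P(R>y)=\min(1,\alpha(y))$. The variables $\Delta$, $T$ under $\mathrm P_\nu$, and $\Theta$ are square integrable, so $ER^2<\infty$.

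We have $\chi\le\mu_{12}+\mu\otimes\tilde\mu$, and $\chi$ has total mass $2\|\mu_{12}-\mu\otimes\tilde\mu\|$. Hence
$$E[\chi(\Delta_k>x)\mid\mathcal A_{k-1}]\le2\min\{P(\Delta>x),\alpha(y)\}\le2P(R>\max(x,y)).$$
The same bound holds for $\tilde\Delta_k$. Integrate against $d\psi_n(x)$ and use (9) and (10):
$$v_n\le2\sum_{k=0}^{n-1}E\big[\psi_n(R)\,1\{|M_k|<R\}\big]. \tag{11}$$
Here $(M_k)$ is the lag of two particles in one common environment.

*Step 3: the lag is rarely small.* The sequence $(M_k)$ is a martingale with $EM_n^2\le4nE\Delta^2$.

Condition on the environment, both walks, the second clock, and the first particle's earlier holding times. Since $\varphi\le1$, the first particle's last holding time in a slab then has density at most $1$. Thus
$$P(|M_{k+1}-M_k|\ge1/4\mid\mathcal A_k)\ge1/2 .$$

Fix $x\ge0$. Let $g$ be the convex function with $g(0)=g'(0)=0$ and $g''=1_{[-x-1,x+1]}$. The quantity
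$$g(M_{k+1})-g(M_k)-g'(M_k)(M_{k+1}-M_k)$$
is nonnegative. If $|M_k|\le x$, it is at least $\frac12\min(1,|M_{k+1}-M_k|)^2$. Taking expectations and summing gives
$$\frac1{64}\sum_{k<n}P(|M_k|\le x)\le Eg(M_n)\le(x+1)E|M_n|\le C(x+1)\sqrt n .$$

Insert this bound, and the trivial bound $n$, into (11):
$$v_n\le C\,E\min\{n,\ (R+1)^3/\sqrt n\}.$$
Sum over $n=\lfloor b^j\rfloor$, splitting at $n=(R+1)^2$. Both parts are geometric sums, and the total is at most $C_b\,E(R+1)^2<\infty$. ∎

### 5.4 Conclusion

Apply Proposition 14 to a countable convergence-determining family of functions $F$, and to all rational $b>1$. By Chebyshev's inequality and Borel–Cantelli, for almost every $\omega$ we have $W_{\lfloor b^j\rfloor}\Rightarrow W$ under $\bar P^\omega$ for all these $b$.

If $\lfloor b^{j-1}\rfloor<n\le n'=\lfloor b^j\rfloor$, then $W_n(t)=\sqrt{n'/n}\,W_{n'}(tn/n')$. Letting $b\downarrow1$ and using continuity of $W$ gives $W_n\Rightarrow W$ along the full sequence. By scaling, this holds on every bounded time interval.

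We next remove the conditioning on $\mathsf A$. By stationarity and Fubini's theorem, for almost every $\omega$ the convergence holds in the shifted environment $\omega_{x+\cdot}(s+\cdot)$, for all $x$ and Lebesgue-a.e. $s\ge0$.

Under $P^\omega$, let $n_1$ be the first positive regeneration time. The law of $\tau_{n_1}$ is absolutely continuous. Given the trajectory up to $\tau_{n_1}$, the continuation has the conditioned law in the environment shifted by $(S_{n_1},\tau_{n_1})$. The initial segment vanishes under rescaling. Hence $W_n\Rightarrow W$ under $P^\omega$.

Put $v=\gamma m$. With $j=N_t$,
$$X_t-vt=(S_j-jm)-v(\tau_j-j/\gamma)-v(t-\tau_j).$$
The last term is bounded by $|v|H_j$. It is uniformly negligible after rescaling, because $W$ is continuous. Since $N_t/t\to\gamma$, a time change gives the invariance principle, with
$$\Sigma'=\frac{\overline{\operatorname{Cov}}(S_{n_1}-v\tau_{n_1})}{\bar{\mathbb E}_{\hat\nu}\,\tau_{n_1}},$$
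where the covariance is taken under $\bar{\mathbb P}_{\hat\nu}$.

If $u\cdot m\ne0$, then $u\cdot(S_{n_1}-v\tau_{n_1})$ has no atoms, so $u^{\mathsf T}\Sigma'u>0$. If $u\cdot m=0$, Donsker's theorem for $u\cdot S$ gives $u^{\mathsf T}\Sigma'u=\gamma E(u\cdot\xi_1)^2$. This proves the claim of positive definiteness.

Finally, let $\lambda$ be admissible. Each $\omega^D$ of §4.3 has a law absolutely continuous with respect to the stationary one. So the quenched invariance principle holds a.s. in all the $\omega^D$, with the same limit. By (8) it holds in $\omega$. ∎

## 6. Proof of Theorem 3

Suppose that $\varphi\le1/M$ outside a finite nonempty set $A$. A holding time $H$ that begins in state $b$ then satisfies
$$P(H>s)=\mathrm E_b\exp\Big(-\int_0^s\varphi(Y_u)\,du\Big)\ge e^{-1}\,\mathrm P_b(T_A>s),\qquad s\le M. \tag{12}$$

Fix finite nonempty sets $A_1\subset A_2\subset\cdots$ exhausting $\mathcal I$. In each part we will choose an increasing sequence $M_j\ge j$, and set
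$$\varphi_*=1\text{ on }A_1,\qquad\varphi_*=1/M_j\text{ on }A_{j+1}\setminus A_j .$$
If $\varphi\le\varphi_*$ outside a finite set, then $\varphi\le1/M_j$ outside $A_j$ for all large $j$. For $\mathcal I=\mathbb N$, the choice $A_j=\{0,\dots,j-1\}$ gives the last assertion of the theorem.

### 6.1 Part (a)

It suffices to prove the following claim and apply it with $A=A_j$ and $\delta=1/j$.

**Claim.** *For finite nonempty $A$, $\delta>0$ and all sufficiently large integers $M$, the bound $\varphi\le1/M$ outside $A$ implies $\limsup N_t/t\le2\delta$ a.s.*

By Lemma 5, $\mathrm E_\nu r(T_A)=\infty$. Put $h_M(b)=\mathrm E_b[T_A\wedge M]$. By (4) and (12),
$$\mathbb E[H_k\wedge M\mid\mathcal H_k]\ge e^{-1}\mathfrak a_k(h_M).$$
The strong law for bounded martingale differences gives
$$\tau_n\ge e^{-1}\sum_{k<n}\mathfrak a_k(h_M)-o(n)\quad\text{a.s.} \tag{13}$$

*Transient $S$.* The indices of new sites have a.s. density $P(\varrho=\infty)>0$, by the Kesten–Spitzer–Whitman theorem [Sp, §4]. Along these indices $\mathfrak a_k=\lambda_0p_{\tau_k}\to\nu$. So
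$$\liminf_n\tau_n/n\ge e^{-1}P(\varrho=\infty)\,\mathrm E_\nu[T_A\wedge M].$$
The right side tends to infinity with $M$, which proves the claim.

*Recurrent $S$.* Let $p^*$ and $\mathrm P^*$ refer to the time reversal of $Y$, which is also irreducible and positive recurrent. Then
$$c_A:=\inf_{w\ge1}\ \min_{a,a'\in A}\frac{p^*_w(a',a)}{\nu(a)}>0 .$$
For $a\in A$, the strong Markov property of the reversed chain gives
$$p_s(a,b)=\frac{\nu(b)}{\nu(a)}\,p_s^*(b,a)\ge c_A\,\nu(b)\,\mathrm P_b^*(T_A\le s-1).$$
The past and future of the stationary chain are independent given the present. Hence
$$\sum_bp_s(a,b)h_M(b)\ge c_A\,g_M(s-1),\qquad g_M(u):=\mathrm E_\nu[T_A^+\wedge M;\ T_A^-\le u]. \tag{14}$$
The function $g_M$ is nondecreasing and vanishes for $u<0$. By (3), for $u\ge0$ and as $M\to\infty$,
$$g_M(u)\uparrow\int_0^\infty\big[\mathrm P_\nu(T_A>s)-\mathrm P_\nu(T_A>s+u)\big]\,ds=\mathrm E_\nu[T_A\wedge u]. \tag{15}$$

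Let $\varrho_k=\inf\{j\ge1:S_{k+j}=S_k\}\geq 2$. Let $s_k$ be the time from $\tau_{k+1}$ to the $(\varrho_k-1)$th ring after it. Then $\tau_{k+\varrho_k}-\tau_{k+1}\ge s_k$. Define
$$\iota_k=1\{\omega_{S_k}(\tau_{k+1})\in A\},\qquad F_k=g_M(s_k-1)\,1\{\varrho_k\le M\}.$$
By (4) and (14), $\mathfrak a_{k+\varrho_k}(h_M)\ge c_A\iota_kF_k$. The map $k\mapsto k+\varrho_k$ is injective, so (13) gives
$$\tau_n\ge e^{-1}c_A\sum_{k<n-M}\iota_kF_k-o(n).$$

Let $\mathcal F_k$ be generated by $\omega$, by $\xi_1,\dots,\xi_k$, and by the clock up to $\tau_{k+1}$. Then $\iota_k$ is $\mathcal F_k$-measurable. The bounded variable $F_k$ is $\mathcal F_{k+M}$-measurable, is independent of $\mathcal F_k$, and has the law of $F_0$.

Along each residue class modulo $M$, the variables $\iota_k(F_k-EF_0)$ are therefore bounded martingale differences. Consequently
$$\tau_n\ge e^{-1}c_A\,EF_0\sum_{k<n}\iota_k-o(n)\quad\text{a.s.} \tag{16}$$

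Put $c=\inf_{j\ge2}P(\Gamma_{j-1}\ge1+j/2)>0$. Since $\varrho<\infty$ a.s., (15) and monotone convergence give
$$\lim_{M\to\infty}EF_0\ge c\,E[T_A\wedge(\varrho/2)]\ge\frac c2\,\mathrm E_\nu r(T_A)=\infty .$$
Here $T_A$ has its law under $\mathrm P_\nu$ and is independent of $\varrho$.

Take $M\ge1/\delta$ so large that $e^{-1}c_AEF_0\ge1/\delta$. Apply (16) with $n=N_t=O(t)$. At most $\delta t+o(t)$ jumps up to time $t$ are made from states in $A$. Every other jump needs a ring with mark at most $1/M$, and there are at most $\delta t+o(t)$ such rings. This proves the claim. ∎

### 6.2 Part (b)

By Lemma 5 we can choose $M_j$ with $\mathrm E_\nu[(T_{A_j}\wedge M_j)^2]\ge j$. By (12), $\mathbb E_{\hat\nu}H_0^2=\infty$ for every $\varphi$ under consideration. By the absolute continuity noted in §4.3, it suffices to treat $\lambda=\hat\nu$.

Let $n_1<n_2<\cdots$ be the positive regeneration times. The i.i.d. structure of the pieces and Lemma 12 do not use $\mathrm E_\nu T^2<\infty$. So the increments $n_{k+1}-n_k$ have a finite mean $\bar n$ and finite variance. The durations $\tau_{n_{k+1}}-\tau_{n_k}$ are i.i.d. They have finite mean by Theorem 1(a). They have infinite second moment, because each includes a holding time distributed as $H_0$.

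Fix $c,\varepsilon>0$, and let $B_t=\{|X_t-\gamma mt|\le c\sqrt t\}$. By Kolmogorov's inequality, $(S_{N_t}-mN_t)/\sqrt t$ is tight. So on $B_t$, outside an event of arbitrarily small probability, $N_t=\gamma t+O(\sqrt t)$. The family $(n_k-k\bar n)/\sqrt k$ is also tight.

Hence there are deterministic integers $k_-<k_+$, both equal to $\gamma t/\bar n+O(\sqrt t)$, such that for large $t$
$$\mathbb P(B_t)\le\varepsilon+\mathbb P(\tau_{n_{k_-}}\le t\le\tau_{n_{k_+}}).$$
The difference $\tau_{n_{k_+}}-\tau_{n_{k_-}}$ has mean $O(\sqrt t)$. By Markov's inequality, for some $c'$,
$$\mathbb P(B_t)\le2\varepsilon+\mathbb P\big(|\tau_{n_{k_-}}-t|\le c'\sqrt t\big).$$
The last probability tends to zero by (F1), applied conditionally on $\tau_{n_1}$. Since $c$ and $\varepsilon$ are arbitrary, the proof is complete. ∎
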